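\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp thresholds for global existence and blow-up\\ in the kinetic chemotaxis model with internal variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic model for bacteria whose tumbling frequency $\lambda[y]$ is set by a molecular network $\dot y=G(y,S)$, where the chemoattractant $S$ is produced by the cells. We determine the critical growth of $G$ with respect to $S$. For Lipschitz frequencies it is $S^{2/(d-2)}$ in dimension $d\geq3$. In the plane it is exponential, and for the growth $e^S$ the critical mass is exactly $4\pi$. Beyond these thresholds an explicit network with two species blows up in finite time, although the cells reorient uniformly and never measure a gradient. At critical growth every blow-up creates a Dirac mass. If $\lambda$ is only assumed to grow linearly, the critical exponent drops to $1/(d-2)$.
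\end{abstract}

\noindent Classification (MSC 2020) Primary: 92C17, 35B44; Secondary: 82C40, 35Q92, 60J76

\section{Introduction and results}

A bacterium such as \emph{E. coli} swims along straight runs separated by tumbles. It is too small to compare concentrations across its body. Instead, a network of proteins records the concentrations met along the way and adjusts the frequency of the tumbles. The motion is described by the kinetic equation of Othmer, Dunbar and Alt \cite{Alt,ODA}, and the network enters it through internal variables \cite{EO}.

When the cells emit the attractant themselves, one wants to know whether they can collapse. For the planar Keller--Segel model the answer depends on the mass \cite{BDP}. For the model with internal variables there are several sufficient conditions for global existence, but to our knowledge no solution was known to blow up, and so none of the conditions was known to be sharp. The purpose of this paper is to locate the boundary between the two behaviours.

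The density $p(t,x,v,y)$ of cells with position $x\in\R^d$, velocity $v\in V$ and internal state $y\in\R^m$ satisfies
\begin{subequations}\label{model}
\begin{align}
\partial_tp+v\cdot\nabla_xp+\nabla_y\cdot\big(G(y,S)p\big)&=\lambda[y]\Big(\int_VK(v,v')p(t,x,v',y)\,dv'-p\Big),\label{modela}\\
-\Delta S+S&=\rho=\iint p\,dv\,dy .
\end{align}
\end{subequations}
Throughout, $d\geq2$. The set $V$ is the unit sphere, or a subset of the unit ball with positive volume, and $dv$ is normalized to have total mass one. The reorientation kernel satisfies $0<K_-\leq K\leq K_+$ and $\int K(v,v')\,dv=1$. The functions $\lambda\geq0$ and $G$ are locally Lipschitz, and
\begin{equation}\label{growth}
|G(y,S)|\leq C_0(1+|y|)+h(S)
\end{equation}
with $h$ nondecreasing. The initial density $p_0$ is nonnegative, belongs to $L^1\cap L^\infty$, and has bounded support in $y$. Its mass is $M>0$.

By a solution we mean a distributional solution which keeps these properties locally uniformly in time. There is a unique maximal one, defined on an interval $[0,T^*)$. If $T^*<\infty$ then $S$, and hence $\rho$, is unbounded (Lemma \ref{lem:local}), and we say that the solution \emph{blows up}. Since speeds are bounded, $\rho(t)$ then converges weakly to a measure $\rho(T^*)$.

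\subsection*{A short review of earlier results}

\subsubsection*{Models without internal variables}
Global existence under growth conditions on the turning kernel was obtained in \cite{CMPS,BCGP,BC08}, in the last two works by means of the dispersion and Strichartz estimates of \cite{CP}. Bournaveas and Calvez \cite{BC09} then proved by a virial argument that spherically symmetric planar solutions of large mass can blow up for the kernel $(v\cdot\nabla S)_+$. In that model a cell knows the gradient and uses it to choose its next direction.

\subsubsection*{Models with internal variables}
Erban and Hwang \cite{EH} proved global existence in one dimension, and Wang \cite{Wang} did so for a one-dimensional moment closure. Liao \cite{Liao} treated bounded turning kernels in all dimensions. When the network is fast, one recovers a frequency depending on the derivative of $S$ along the run, as postulated in \cite{DS} and derived in \cite{PTV}.

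Our starting point is a theorem of Bournaveas and Calvez \cite[Theorem 1.4]{BC08}. It gives global solutions of \eqref{model} when $d=3$,
\begin{equation}\label{lineargrowth}
\lambda[y]\leq C(1+|y|),
\end{equation}
and $h(S)=CS^\alpha$ with $\alpha<1$. Its proof uses the size of $\lambda$. We shall see that the speed at which $\lambda$ can change gives better information.

\subsection*{Statement of the main results}

The existence statements below hold for all networks of a given growth. The blow-up statements concern the following one. Given an increasing function $\omega=\omega(S)\geq1$, let $\lambda[y]=y_2$ and
\begin{equation}\label{network}
\left\{\begin{array}{ll}
\dot y_1=1-\omega^2y_1^2&\text{(adaptation)},\\[1mm]
\dot y_2=\omega^2\big[\ep(1+\kappa\tanh\xi)-\min(1,y_2/\omega)\big]&\text{(response)},
\end{array}\right.
\qquad \xi=\omega\,(1-\omega^2y_1^2).
\end{equation}
The small constants $\ep,\kappa>0$ depend only on $d$ and $V$, and are fixed in Section \ref{sec:param}. The set $[0,1]\times[0,\infty)$ is invariant, and $|G|\leq2\omega^2$ on it. We extend $G$ and $\lambda$ to $\R^2$ by projecting on this set. The first species follows $1/\omega$ with a delay, so that $\xi$ approximates $-\frac d{dt}\log\omega(S)$ along the run. Thus a cell tumbles slightly more often when the signal has recently decreased.

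In all blow-up statements, $V$ is the unit ball or the unit sphere and $K\equiv1$. We call $p_0$ \emph{symmetric} if it is invariant under simultaneous rotations of $x$ and $v$. We say that \emph{concentrated data of mass $M$ blow up} if, for all small $R>0$, every symmetric $p_0$ of mass $M$ supported in $\{|x|\leq R,\ y\in[0,1]^2\}$ has $T^*<\infty$. The proof gives $T^*=O(R)$.

\subsubsection*{The critical mass in dimension 2}

\begin{theorem}\label{thm:2d}
Let $d=2$ and $\alpha>0$.
\begin{enumerate}
\item[(i)] Assume that $\lambda$ is Lipschitz and that \eqref{growth} holds with $h(S)=\chi e^{\alpha S}$. If $M\leq4\pi/\alpha$, the solution is global. For any $M$, if $T^*<\infty$ then $\rho(T^*)$ has an atom of mass at least $4\pi/\alpha$.
\item[(ii)] For the network \eqref{network} with $\omega^2=e^{\alpha S}$, concentrated data of any mass $M>4\pi/\alpha$ blow up.
\end{enumerate}
\end{theorem}

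\subsubsection*{The critical exponent in dimensions 3 and higher}

\begin{theorem}\label{thm:3d}
Let $d\geq3$, $\alpha>0$ and $\alpha_*=2/(d-2)$.
\begin{enumerate}
\item[(i)] Assume that $\lambda$ is Lipschitz and that \eqref{growth} holds with $h(S)=\chi(1+S)^\alpha$. If $\alpha<\alpha_*$, every solution is global. If $\alpha=\alpha_*$, there is $M_*>0$, depending only on $d,V,K,\chi$ and the Lipschitz constant of $\lambda$, such that solutions of mass $M\leq M_*$ are global, and $\rho(T^*)$ has an atom of mass at least $M_*$ whenever $T^*<\infty$.
\item[(ii)] For the network \eqref{network} with $\omega^2=(1+S)^\alpha$, concentrated data of mass $M$ blow up if $\alpha>\alpha_*$ and $M>0$, and also if $\alpha=\alpha_*$ and $M$ is large enough.
\end{enumerate}
\end{theorem}

In three dimensions the critical growth is therefore quadratic. In particular, the linear excitation--adaptation system of \cite{EO} with a Lipschitz frequency has global solutions even for the unsaturated input $S$. At critical growth, part (i) of each theorem applies to the solutions of part (ii), which thus form a Dirac mass at the origin. For $d\geq3$ we do not identify the best value of $M_*$, nor the shape of the singularity when $\alpha>\alpha_*$.

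\subsubsection*{Frequencies of linear growth}

The Lipschitz assumption is stronger than \eqref{lineargrowth}, and it cannot be dropped. Under the hypotheses of \cite{BC08} the threshold for bounded solutions is half as large.

\begin{theorem}\label{thm:rough}
Let $d\geq3$, and consider the networks satisfying \eqref{lineargrowth} and \eqref{growth} with $h(S)=\chi(1+S)^\alpha$ for some $\chi$.
\begin{enumerate}
\item[(i)] If $\alpha\leq1/(d-2)$, every solution is global.
\item[(ii)] If $\alpha>1/(d-2)$, there is such a network, with three species, which has blow-up solutions of every mass.
\end{enumerate}
\end{theorem}

The existence results for Lipschitz frequencies rest on Lemma \ref{lem:memory}: cells whose frequency changes at speed at most $A$ cannot gather on a scale smaller than $A^{-1/2}$, however large the frequency is. A cluster of mass $M$ and size $L$ produces a signal of order $ML^{2-d}$, or $\frac M{2\pi}\log\frac1L$ in the plane. Comparing $L$ with $h(S)^{-1/2}$ gives the thresholds.

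For blow-up, the main difficulty is that a cell cannot distinguish its own motion from a change of the signal in time, and the two effects have the same size during a collapse. In the symmetric case we show that the second effect cannot produce a significant outward drift, except for a few cells near the centre, and that the first effect dominates for the outermost cells.

\section{The velocity jump process and the memory lemma}\label{sec:memory}

We write $S=B*\rho$. The Bessel kernel $B$ is positive and radially decreasing, $\int B=1$, and $\nabla B\in L^1$. If $d\geq3$, then $B\leq C|x|^{2-d}$ everywhere and $B\geq c|x|^{2-d}$ for $|x|\leq1$. If $d=2$, then $B=\frac1{2\pi}\log\frac1{|x|}+O(1)$ for $|x|\leq1$.

Given a bounded continuous signal $S\geq0$, a single cell is described by a Markov process $(X_t,v_t,Y_t)$ with initial law $p_0/M$. It obeys $\dot X=v$ and $\dot Y=G(Y,S(t,X))$. At rate $\lambda_t=\lambda[Y_t]$ its velocity jumps, with transition operator
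\[
\cK\phi(v)=\int_VK(v',v)\phi(v')\,dv' .
\]
The \emph{drift} of a function $\Psi$ of time and of the state is $\dot\Psi+\lambda(\cK\Psi-\Psi)$, where the dot denotes the derivative along a run. For $\Psi$ bounded and uniformly Lipschitz along runs, $\Psi$ minus the time integral of its drift is a martingale. This is Dynkin's formula; see \cite{Davis}.

\begin{lemma}\label{lem:local}
System \eqref{model} has a unique maximal solution. Its signal is $C^1$, and $p(t)/M$ is the law of $(X_t,v_t,Y_t)$. If $T^*<\infty$, then $\sup_{t<T^*}\|S(t)\|_\infty=\infty$.
\end{lemma}

\begin{proof}
Let $f_0=\int p_0\,dy$, and consider continuous signals with $0\leq S\leq2\|f_0\|_\infty$, for $t\leq1$. The state $Y$ is determined by $Y_0$ and by the path $X$. By Gronwall's lemma it is bounded, and two signals give $|Y_t-\tilde Y_t|\leq Ct\|S-\tilde S\|_\infty$ along the same path.

With respect to the process that tumbles at rate one, a path with tumbles at $t_1,\dots,t_n$ has likelihood $\exp(t-\int_0^t\lambda_s\,ds)\prod_i\lambda_{t_i}$. For the rate one process, given the tumbling times, $(X_t,v_t)$ has a density bounded by $K_+^n\|f_0\|_\infty/M$. Summing over $n$ gives
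\[
\|\rho(t)\|_\infty\leq e^{Ct}\|f_0\|_\infty,\qquad\|\rho(t)-\tilde\rho(t)\|_\infty\leq Ct\|S-\tilde S\|_\infty .
\]
Moreover $B*\rho$ is $C^1$ with bounded derivatives, since $\partial_t\rho=-\nabla\cdot j$ with $|j|\leq\rho$, and $\rho,j$ are weakly continuous in time. So $S\mapsto B*\rho$ is a contraction for a time depending only on $\|f_0\|_\infty$ and on the support in $y$.

For such a signal the characteristic field of \eqref{modela} is Lipschitz. The linear equation then has a unique solution, given by Duhamel's series. It is $M$ times the law of the process, and it is bounded because $\nabla_y\cdot G$ is locally bounded. This proves existence and uniqueness. If $S$ stays bounded on a finite interval, so do $Y$, $\lambda$ and $\int p\,dy$, and the solution can be continued.
\end{proof}

\begin{lemma}[Memory lemma]\label{lem:memory}
Let $0<q<d-1$, $q\neq1$, and $t,A>0$. Assume that almost surely $|\dot\lambda_s|\leq A$ on $[0,t]$ and $\lambda_0\leq At$. Then, for any initial law and any $x_*\in\R^d$,
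\[
\E|X_t-x_*|^{-q}\leq C_*\,\E|X_0+tv_0-x_*|^{-q}+C_*A^{q/2}\big(1+t\sqrt A\big)^{(1-q)_+},
\]
where $C_*$ depends only on $d,V,K$ and $q$.
\end{lemma}

\begin{remark}
Without a bound on $\dot\lambda$ a cell could freeze on approaching $x_*$. Controlled martingales can concentrate anomalously even when their variance is bounded above and below \cite{GPZ}. The second step of the proof fixes the coefficient shortly before the final time, an idea used for densities of stochastic processes in \cite{FP}. It then uses the correctors of the diffusion limit \cite{HO} as a perturbed test function \cite{Evans}.
\end{remark}

\begin{proof}
By translating, and by rescaling time and space by the same factor, we may take $x_*=0$ and $A=1$. We write $\tau=t-s$ for the remaining time.

\medskip\noindent\emph{Step 1: scales below the mean free path.} We claim that
\begin{equation}\label{step1}
\E|X_t|^{-q}\leq C\,\E|X_0+tv_0|^{-q}+C(1+t)^{(1-q)_+}+C\,\E\Big(|X_t|+\frac1{1+\lambda_t}\Big)^{-q}.
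\end{equation}
The point $Z_s=X_s+\tau v_s$ is constant during runs, and $Z_t=X_t$. Let $\Gamma(z)=\min(n,|z|^{-q})$, where $n\to\infty$ at the end. Since $q<d-1$, we have $\sup_z\int_V|z+v|^{-q}dv<\infty$. Treating the cases $|x|\geq2\tau$ and $|x|<2\tau$ separately, we find $C_1\geq1$ such that
\begin{equation}\label{disp}
\cK[\Gamma(x+\tau\,\cdot)](v)\leq\min\big(n,C_1(|x|+\tau)^{-q}\big)\leq C_1\Gamma(x+\tau v).
\end{equation}
Hence $\exp(-C_1\int_0^s\lambda)\,\Gamma(Z_s)$ is a supermartingale. Let $s_1$ be the first time at which $\tau(1+\lambda_s)\leq1$. Then $\int_{s_1}^t\lambda\leq1$, so
\begin{equation}\label{lastrun}
\E\,\Gamma(X_t)\leq e^{C_1}\E\,\Gamma(Z_{s_1}).
\end{equation}
Next put $\phi_s=\int_0^\tau(\lambda_s-u)_+\,du$. We have
\[
\dot\phi=-(\lambda-\tau)_++\dot\lambda\min(\lambda,\tau)\geq-\lambda,\qquad\phi\geq\tfrac12\lambda\min(\lambda,\tau),\qquad\phi_{s_1}\leq1 .
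\]
In the drift of $e^{-\phi_s}\Gamma(Z_s)$, the loss term absorbs the term containing $\dot\phi$. By \eqref{disp},
\[
e^{-1}\E\,\Gamma(Z_{s_1})\leq\E\,\Gamma(Z_0)+C_1\E\int_0^{s_1}\lambda_se^{-\phi_s}(|X_s|+\tau)^{-q}\,ds .
\]
Where $\tau\geq1/3$ we have $\lambda e^{-\phi}\leq C$, and this part of the integral is at most $C(1+t)^{(1-q)_+}$. Where $\tau<1/3$ and $s<s_1$ we have $\lambda_s>2$, so $\Lambda=1+\lambda_t$ satisfies $\lambda_s\leq\Lambda\leq2\lambda_s$ and $\tau\geq1/(2\Lambda)$. Consequently
\[
\lambda_se^{-\phi_s}\leq\Lambda e^{-\Lambda\tau/4},\qquad|X_t|+1/\Lambda\leq3(|X_s|+\tau).
\]
On every path, this part of the integral is at most $C(|X_t|+1/\Lambda)^{-q}$. This proves \eqref{step1}.

\medskip\noindent\emph{Step 2: scales above the mean free path.} It remains to bound the last term of \eqref{step1} by a constant.

By Doeblin's theorem, $\cK$ has an invariant probability $\pi\geq K_-dv$, and $I-\cK$ is invertible on bounded functions of zero $\pi$-mean. Let $\bar v=\int v\,d\pi$. Define bounded functions $b(v)$, $c(v)$ and a matrix $D$ by
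\[
(I-\cK)b=v-\bar v,\qquad D=\int(v-\bar v)\odot b\,d\pi,\qquad(I-\cK)c=(v-\bar v)\odot b-D,
\]
where $\odot$ is the symmetrized tensor product. For $e\neq0$,
\[
e\cdot De=\frac12\iint\big(e\cdot b(v')-e\cdot b(v)\big)^2K(v',v)\,dv'\,\pi(dv)>0,
\]
because $e\cdot v$, and therefore $e\cdot b$, is not almost everywhere constant.

For $N\geq1$ and $a=4N+4+2d$, set
\[
u(\sigma,z)=\sigma^{-(d-1)/2}\Big(1+\frac{z\cdot D^{-1}z}{a\sigma}\Big)^{-N},\qquad\zeta=\frac{z\cdot D^{-1}z}{a\sigma+z\cdot D^{-1}z}\in[0,1).
\]
Direct differentiation gives
\begin{equation}\label{super}
\frac\sigma u\big(\partial_\sigma u-D:\nabla^2u\big)=-\frac{d-1}2+N\zeta+\frac{1-\zeta}a\big(2Nd-4N(N+1)\zeta\big)\geq\frac{2Nd}a-\frac{d-1}2 .
\end{equation}
We fix $N$ so large that the last quantity is at least $1/4$. Note also that $|\partial_\sigma^j\nabla^ku|\leq C_{jk}\,\sigma^{-j-k/2}u$.

Let $\vartheta<1/2$ be a small constant and $\ell_*>1$ a large one. Let $s_0$ be the first time at which $\tau\leq\vartheta\lambda_s$, and put $\ell=\lambda_{s_0}$. Since $\lambda_0\leq t$, continuity gives $t-s_0=\vartheta\ell$. Therefore $|\lambda_s-\ell|\leq\vartheta\ell$ on $[s_0,t]$. We condition on the past at time $s_0$. If $\ell\leq\ell_*$, then $\lambda_t\leq2\ell_*$ and there is nothing to prove. Otherwise fix $r\in[\ell_*/\ell,1]$, and consider on $[s_0,t]$ the function
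\[
\Psi=u+\frac1{\lambda_s}\,b(v_s)\cdot\nabla u+\frac1{\lambda_s^2}\,c(v_s):\nabla^2u,\qquad\text{evaluated at }\ \sigma=r^2+\frac\tau\ell,\quad z=X_s+\tau\bar v .
\]
Here $\ell\sqrt\sigma\geq\ell_*$ and $\sigma\leq2$. In particular $u/2\leq\Psi\leq2u$ if $\ell_*$ is large. By the equations for $b$ and $c$, the drift of $\Psi$ equals
\[
-\frac1\ell\,\partial_\sigma u+\frac1{\lambda_s}D:\nabla^2u+\frac u{\ell\sigma}\,O\Big(\frac1{\ell\sqrt\sigma}+\frac{\sqrt\sigma}\ell+\frac1{\ell^2}\Big).
\]
The first error collects the remaining derivatives of the correctors in $(\sigma,z)$. The other two come from $|\dot\lambda|\leq1$. By \eqref{super}, the drift is at most $\frac u{\ell\sigma}(-\frac14+C\vartheta+C/\ell_*)$, and we fix $\vartheta$ and $\ell_*$ to make this negative. Dynkin's formula yields $\E\,u(r^2,X_t)\leq4\vartheta^{-(d-1)/2}$, whence
\[
\PP(|X_t|\leq r)\leq Cr^{d-1}\qquad\text{for }\ \ell_*/\ell\leq r\leq1 .
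\]
Since $1+\lambda_t\leq3\ell$ and $q<d-1$, summing over dyadic values of $r$ bounds the last term of \eqref{step1} by a constant.
\end{proof}

\section{Global existence up to the critical growth}\label{sec:global}

\begin{proof}[Proof of Theorems \ref{thm:2d}(i) and \ref{thm:3d}(i)]
Suppose that $T^*<\infty$. Then $\Sigma(t)=\sup_{s\leq t}\|S(s)\|_\infty$ tends to infinity as $t\to T^*$. The limit $X_{T^*}$ exists and has law $\rho(T^*)/M$. Let $M'$ be any number greater than the mass of the largest atom of $\rho(T^*)$, this mass being zero if there is no atom. Choose $\delta\in(0,T^*)$ so small that $C_0\delta e^{C_0\delta}\leq1$ and that every closed ball of radius $3\delta$ has $\rho(T^*)$-measure at most $M'$. Put $t_0=T^*-\delta$.

Let $t\in[T^*-\delta/2,T^*)$ and $x\in\R^d$. Below, $C$ may depend on the solution, on $\delta$ and on $q$, but not on $t$ or $x$. The constants $C_*$ depend only on $d,V,K,q$. By \eqref{growth},
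\[
1+|Y_s|\leq e^{C_0\delta}\big(1+|Y_{t_0}|+\delta h(\Sigma(t))\big)\qquad\text{on }[t_0,t].
\]
If $L$ is the Lipschitz constant of $\lambda$, it follows that
\[
|\dot\lambda_s|\leq A:=C+2Lh(\Sigma(t))\qquad\text{on }[t_0,t].
\]
By enlarging $C$ we also have $A\geq1$ and $\lambda_{t_0}\leq A(t-t_0)$.

Consider the event $E=\{|X_{t_0}-x|\leq2\delta\}$. On $E$ we have $|X_{T^*}-x|\leq3\delta$, so $M\PP(E)\leq M'$. Off $E$ we have $|X_t-x|\geq\delta$. Thus
\[
S(t,x)\leq C+M\,\E\big[\one_EB(X_t-x)\big].
\]
We apply Lemma \ref{lem:memory} from time $t_0$, conditionally on $E$. The free transport term is bounded, because $X_{t_0}+(t-t_0)v_{t_0}$ has a bounded density. We obtain
\begin{equation}\label{riesz}
M\,\E\big[\one_E|X_t-x|^{-q}\big]\leq C+C_*M'A^{q/2}\big(1+\delta\sqrt A\big)^{(1-q)_+}.
\end{equation}

If $d\geq3$, take $q=d-3/2$. H\"older's inequality gives $S(t,x)\leq C+C_*M'A^{(d-2)/2}$, and hence
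\[
\Sigma(t)\leq C+C_*M'(L\chi)^{(d-2)/2}\,(1+\Sigma(t))^{\alpha/\alpha_*}.
\]
This is impossible if $\alpha<\alpha_*$. If $\alpha=\alpha_*$, it forces $M'\geq M_*:=C_*^{-1}(L\chi)^{-(d-2)/2}$.

If $d=2$, take any $q\in(0,1)$. The right side of \eqref{riesz} is at most $CA^{1/2}$. For $0<\iota\leq1$ we have $B(z)\leq C+\frac1{2\pi}\log\frac1\iota+C\iota^q|z|^{-q}$. The choice $\iota=A^{-1/(2q)}$ gives
\[
\Sigma(t)\leq C+\frac{M'}{4\pi q}\log A\leq C+\frac{\alpha M'}{4\pi q}\,\Sigma(t).
\]
Therefore $M'\geq4\pi q/\alpha$, and letting $q\to1$ gives $M'\geq M_*:=4\pi/\alpha$.

Since $M'$ was arbitrary, in both critical cases $\rho(T^*)$ has an atom of mass at least $M_*$, say at $x_*$. It remains to exclude $M\leq M_*$. In that case $X_{T^*}=x_*$ almost surely, so $|X_t-x_*|\leq T^*-t$. For $t<T^*$ and any initial state, the cell has a positive probability of not tumbling before time $t$. Hence $|X_0+tv_0-x_*|\leq T^*-t$ almost surely. In the limit $X_0+T^*v_0=x_*$ almost surely, which is impossible because $(X_0,v_0)$ has a density.
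\end{proof}

\section{Blow-up for the network with two species}\label{sec:blowup}

In this section we prove Theorems \ref{thm:2d}(ii) and \ref{thm:3d}(ii). As in \cite{BC09}, the conclusion comes from a virial argument. Here we use a truncated first moment, whose decay is obtained by averaging the motion of one cell over many tumbles.

\subsection{Choice of the parameters}\label{sec:param}

Let $e$ be a unit vector and let $\nu$ be the law of $e\cdot v$ under $dv$. This law is even and does not depend on $e$. For a function $\Psi(z,w)$ we write $\bar\Psi(z)=\int\Psi(z,w)\,\nu(dw)$.

\begin{lemma}\label{lem:mix}
For every $\eta>0$ there are $N\geq1$ and $\kappa\in(0,1/4)$ with the following property. Let $\ep>0$, and suppose that $|\lambda_s-\ep|\leq2\kappa\ep$ during a time $N/\ep$. Then, whatever the initial state, the final values of $Z=e\cdot X$ and $W=e\cdot v$ satisfy
\[
|\E\Psi(Z,W)-\E\bar\Psi(Z)|\leq\eta,\qquad\PP(|Z-z|\leq1/\ep)\leq\eta
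\]
for all measurable $\Psi$ with $|\Psi|\leq1$ and all $z\in\R$.
\end{lemma}

\begin{proof}
By scaling we take $\ep=1$. Build the process and the rate one process from the same Poisson measure. They differ with probability at most $4\kappa N$. As $\kappa$ is chosen after $N$, it suffices to show that for rate one both quantities tend to zero uniformly as $N\to\infty$.

Let $\varphi(w)=2\cos^2(\pi w)\one_{|w|\leq1/2}$, so that $\int\varphi=1$ and $\int\varphi'^2/\varphi=4\pi^2$. We have $\nu\geq c\varphi\,dw$ for some $c>0$. We may thus regard each new value of $e\cdot v$ as drawn from $\varphi$ with probability $c$. Let $U_1,\dots,U_n$ be the values so drawn for completed runs of durations $\tau_i\geq1$. Condition on the tumbling times, on which runs these are, and on the velocities of the other completed runs.

If $n\geq1$, then $Z=Z'+\tau W$, where $\tau$ is the age of the last run, $W$ has law $\nu$, and $Z'=\mathrm{const}+\sum\tau_iU_i$ is independent of $W$. For a test function $g$, integration by parts gives
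\[
|\E g'(Z')|=\frac1n\Big|\E\Big[g(Z')\sum_i\frac{\varphi'(U_i)}{\tau_i\varphi(U_i)}\Big]\Big|\leq\frac{2\pi}{\sqrt n}\|g\|_\infty .
\]
So the density of $Z'$ has total variation, and hence supremum, at most $2\pi/\sqrt n$. If $W'$ is an independent copy of $W$, then $\E\bar\Psi(Z)=\E\Psi(Z'+\tau W',W)$. Conditionally, both quantities are therefore at most $\min(2,C(1+\tau)/\sqrt n)$. Finally $\E\tau\leq1$, and $n\to\infty$ in probability as $N\to\infty$.
\end{proof}

We now fix the constants. Let
\begin{equation}\label{constants}
c_0=\frac18\int|w|\,\nu(dw),\qquad\eta=\frac{c_0^2}{10},\qquad J\geq1\ \text{ with }\ 40e^{-2J}\leq\frac{\eta^2}8,\qquad\ep=\frac\eta{4J},
\end{equation}
and take $N,\kappa$ from Lemma \ref{lem:mix}. This completes the definition of the network \eqref{network}.

Three more constants enter only the proof. If $d\geq3$, put $\beta=\alpha(d-2)/2\geq1$ and $a_0=1/2$. If $d=2$, put $\beta=\alpha M/(4\pi)>1$ and choose $a_0<1$ with $(2a_0-1)\beta>1$. In both cases let
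\[
\theta=\tfrac14\kappa\eta(1-a_0).
\]
For data supported in $\{|x|\leq R\}$ we set $T=R/\theta$ and $R'=2(R+2T)$.

We argue by contradiction. If the theorems fail, there is a sequence of symmetric solutions which exist on $[0,2T]$, with $R\to0$. Along it $M\to\infty$ when $d\geq3$ and $\alpha=\alpha_*$, and $M$ is fixed otherwise. All limits and symbols $o(\cdot)$ refer to this sequence, and they are uniform in the other variables. The constants $c,C$ do not depend on the member of the sequence.

\subsection{Estimates on the signal}

Let $r_t=|X_t|$, so that $r_t\leq R'/2$ on $[0,2T]$. By uniqueness $S$ is radial, and we regard $S$, $\omega$ and $H=-\log\omega$ as functions of $(t,r)$. Define
\[
\mu(t,r)=\PP(r_t\leq r),\qquad Q_a(t)=\min\{r:\mu(t,r)\geq a\}\quad(0<a<1),\qquad Q=Q_{a_0}.
\]
The law of $r_t$ has no atoms. The quantiles $Q_a$ are positive, and they are $1$-Lipschitz because $|\dot r_t|\leq1$. We shall work in the region
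\[
\cO=\{(t,r):\ 0\leq t\leq2T,\ \ \theta Q(t)/2\leq r\leq R'\}.
\]

\begin{lemma}\label{lem:signal}
There is a multiple $\bar\omega(r)$ of $r^{-\beta}$ such that $\omega\leq\bar\omega$ for $r\leq R'$, and on $\cO$
\begin{equation}\label{sep}
\omega r\to\infty,\qquad\bar\omega(r/2)=o(\omega^2r).
\end{equation}
Moreover, with $\gamma=\dfrac{\omega'(S)}{\omega(S)}\,\dfrac M{|\mathbb S^{d-1}|\,r^{d-1}}$, we have on $\cO$
\begin{equation}\label{grad}
c\leq\gamma r\leq C,\qquad\partial_rH=\gamma\,(\mu+o(1)),\qquad|\partial_tH|\leq\gamma\,(1-\mu+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
For $r,r'\leq R'$, let $k(r,r')$ be the mean of $B(x-x')$ over $|x'|=r'$, where $|x|=r$. This kernel is symmetric, and $S(t,r)=M\,\E k(r,r_t)$. Put $\mathcal N(r)=Cr^{2-d}$ if $d\geq3$, and $\mathcal N(r)=\frac1{2\pi}\log\frac1r+C$ if $d=2$. Newton's theorem gives $k\leq\mathcal N(\max(r,r'))$. Hence $S\leq M\mathcal N(r)$, which provides $\bar\omega$. On $\cO$ we also have
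\[
S\geq a_0MB(r+Q)\geq a_0MB\big((1+2/\theta)r\big).
\]
If $d\geq3$, then $1+S$ is comparable to $Mr^{2-d}$ on $\cO$. So $\omega$ and $\bar\omega$ are comparable to $M^{\alpha/2}r^{-\beta}$, and $M^{\alpha/2}r^{1-\beta}\to\infty$. If $d=2$, then $\omega\geq cr^{-a_0\beta}$ and $\bar\omega=Cr^{-\beta}$. In both cases \eqref{sep} and the bounds on $\gamma r$ follow.

For $r\neq r'$, the divergence theorem gives
\[
-|\mathbb S^{d-1}|\,r^{d-1}\partial_rk(r,r')=\one_{r'<r}-\int_{|x|<r}k(|x|,r')\,dx .
\]
The integral is at most $Cr^d\mathcal N(\max(r,r'))$. As $R'\to0$, we get
\[
\partial_rk(r,r')=-\frac{\one_{r'<r}+o(1)}{|\mathbb S^{d-1}|\max(r,r')^{d-1}},
\]
and the symmetric formula for $\partial_{r'}k$. Inserting these in $\partial_rS=M\E\,\partial_rk(r,r_t)$ and $\partial_tS=M\E[\partial_{r'}k(r,r_t)\,\dot r_t]$ proves \eqref{grad}.
\end{proof}

\subsection{Few cells are frozen}

A cell which has passed near the origin may carry a very large frequency for a long time. We call a cell \emph{frozen} at time $t$ if $\lambda_t>\bar\omega(r_t/2)$.

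\begin{lemma}\label{lem:frozen}
We have $\displaystyle\int_0^T\PP\big(r_t\geq\theta Q(t)\text{ and the cell is frozen at time }t\big)\,dt=o(T)$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the inverse function of $\bar\omega$, and set
\[
\Delta(x,v,\lambda)=\Big(\Big|x+\frac v\lambda\Big|-\frac1\lambda-\varrho(\lambda)\Big)_+\leq\big(|x|-\varrho(\lambda)\big)_+ ,
\]
with $\Delta=0$ for $\lambda=0$. This function is nondecreasing in $\lambda$. Where it is positive we have $\lambda>\bar\omega(|x|)\geq\omega$, and so $\dot\lambda\leq-\omega^2/2$. It vanishes initially, because $\lambda_0\leq1$.

For fixed $\lambda$ we have $\Delta^2=P(z)$ with $z=x+v/\lambda$, where $P(z+z')\leq P(z)+\nabla P(z)\cdot z'+|z'|^2$. Since $\int v'dv'=0$, transport and tumbling contribute to the drift of $\lambda\Delta^2$ the amount
\[
\lambda\,v\cdot\nabla P(z)+\lambda^2\int_V\Big[P\Big(z+\frac{v'-v}\lambda\Big)-P(z)\Big]dv'\leq\int_V|v'-v|^2dv'\leq2 .
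\]
The variation of $\lambda$ contributes at most $-\omega^2\Delta^2/2$. Therefore $\E\int_0^T\omega^2\Delta^2\,dt\leq4T$. For a frozen cell with $r_t\geq\theta Q(t)$, we have $\varrho(\lambda_t)<r_t/2$ and $\lambda_tr_t\geq\omega r_t\to\infty$. Thus $\Delta\geq r_t/4$ and $\omega\Delta\to\infty$, which proves the lemma.
\end{proof}

\subsection{The inward drift}

By \eqref{sep} we can choose $\sigma\to0$ so slowly that
\begin{equation}\label{sigma}
\log(\omega r)+\frac{\bar\omega(r/2)}\omega=o(\sigma^2\omega r)\qquad\text{on }\cO .
\end{equation}
Let $w_s=\dot r_s=v_s\cdot X_s/|X_s|$ be the radial velocity, and put
\[
\Theta_s=c_0\one_{\{r_s\geq Q_{1-c_0}(s)\}}-\one_{\{r_s\leq Q_\eta(s)\}},\qquad g_s=w_s+\kappa(\Theta_s-8\eta).
\]
Note that $|g_s|\leq2$.

\begin{lemma}\label{lem:drift}
Let $t\leq T$. Conditionally on any state at time $t$ which is not frozen and has $r:=r_t\geq\theta Q(t)$,
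\[
\frac1{\sigma r}\,\E\int_t^{t+\sigma r}g_s\,ds\leq o(1).
\]
\end{lemma}

\begin{proof}
The rectangle $[t,t+\sigma r]\times[r-2\sigma r,r+2\sigma r]$ lies in $\cO$, and everything below takes place in it. Let $\omega_0=\omega(t,r)$ and $\gamma_0=\gamma(t,r)$. By \eqref{grad}, $H$ varies by $O(\sigma)$ on the rectangle. So $\omega=\omega_0(1+o(1))$ and $\gamma=\gamma_0(1+o(1))$ there. Also $\gamma_0\geq c/R'\to\infty$.

We change units: times, lengths and $y_1$ are multiplied by $\omega_0$, and $\lambda$ and $\omega$ are divided by $\omega_0$. The equations \eqref{network} keep their form, except that now $\xi=\omega_0\omega(1-\omega^2y_1^2)$. In the new units $\omega=1+o(1)$, the initial radius is $\ell=\omega_0r\to\infty$, and the time interval has length $\sigma\ell$. We take its left end as the origin of time. The number $\delta=\gamma_0/\omega_0$ is comparable to $1/\ell$, and $\mathcal H=H/\delta$ satisfies
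\begin{equation}\label{grad2}
\partial_r\mathcal H=\mu+o(1),\qquad|\partial_t\mathcal H|\leq1-\mu+o(1).
\end{equation}
In particular its derivative along the path satisfies $|\dot{\mathcal H}|\leq1+o(1)$.

\medskip\noindent\emph{Step 1: the network adapts.} This step holds on every path. We have $\dot y_1\leq-y_1^2/2$ when $y_1\geq2$, and $\dot y_1\geq1/2$ when $y_1\leq1/2$. So $y_1\in[1/2,2]$ after a bounded time, and then $b=\omega y_1\in[1/3,3]$. The quantity $\zeta=(1-b^2)/\delta$ satisfies
\[
\xi=\gamma_0\,\omega\,\zeta,\qquad\dot\zeta=-2b\omega\zeta+2b^2\dot{\mathcal H}.
\]
Thus $|\zeta|\leq C\ell$ and $\frac d{ds}|\zeta|\leq-\frac12|\zeta|+19$. After a time $C\log\ell$ we have $|\zeta|\leq40$, and hence $b=1+o(1)$.

Since the cell is not frozen, initially $\lambda\leq\bar\omega(r/2)/\omega_0$. As long as $\lambda\geq1/2$ we have $\dot\lambda\leq-1/8$. Once $\lambda\leq1/2$, the minimum in \eqref{network} equals $\lambda/\omega$, and $\lambda$ relaxes exponentially. Write $\psi=\tanh\xi$. By \eqref{sigma}, for all times $s\geq\sigma^2\ell/2$,
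\begin{align}
|\zeta|&\leq40,&\dot\zeta&=-2\zeta+2\dot{\mathcal H}+o(1),\label{zeta}\\
|\lambda-\ep|&\leq2\kappa\ep,&\dot\lambda&=\ep\kappa\psi-(\lambda-\ep)+o(1).\label{lambda}
\end{align}

\medskip\noindent\emph{Step 2: two moment identities.} Let $\av{\cdot}$ denote the expectation averaged over $s\in[\sigma^2\ell,\sigma\ell]$. The length of this interval tends to infinity. During runs $\dot w=O(1/\ell)$, and just after a tumble $w$ has mean zero. Dynkin's formula for $w$ and for $(\lambda-\ep)w$ gives
\[
\av{\lambda w}=o(1),\qquad\ep\kappa\av{w\psi}-\av{(\lambda-\ep)w}-\av{\lambda(\lambda-\ep)w}=o(1).
\]
Since $|\lambda(\lambda-\ep)|\leq4\kappa\ep^2$ and $4\ep\leq\eta$, we deduce
\begin{equation}\label{moment}
\av w\leq-\kappa\av{w\psi}+\kappa\eta+o(1).
\end{equation}
The times before $\sigma^2\ell$ make up a fraction $\sigma$ of the whole interval. The lemma therefore follows from \eqref{moment} once we prove that
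\begin{equation}\label{goal}
\E[w_s\psi_s]\geq\E\,\Theta_s-7\eta-o(1)\qquad\text{for each }s\in[\sigma^2\ell,\sigma\ell].
\end{equation}

\medskip\noindent\emph{Step 3: the response during one run.} Fix $s$, and condition further on the past at time $s'=s-N/\ep$. Let $e=X_{s'}/|X_{s'}|$, $Z=e\cdot X$ and $W=e\cdot v$. On $[s',s]$ we have $|X|=Z+o(1)$ and $w=W+o(1)$, because $\ell\to\infty$.

Let $\varpi$ be the positive measure on $[0,J]$ with density $4e^{-2u}$ and an atom of mass $2e^{-2J}$ at $J$. It satisfies $\int u\,\varpi(du)=1-e^{-2J}$. Solving \eqref{zeta} on $[s-J,s]$ and integrating by parts gives
\[
\zeta_s=e^{-2J}\zeta_{s-J}+\int\big[\mathcal H(s,r_s)-\mathcal H(s-u,r_{s-u})\big]\varpi(du)+o(1).
\]
For $|z-\ell|\leq\sigma\ell+1$ and $|w|\leq1$, define
\begin{align}
F(z,w)&=\int\big[\mathcal H(s,z)-\mathcal H(s-u,z-uw)\big]\varpi(du)\label{F1}\\
&=2\int_0^Je^{-2u}\,(\partial_t\mathcal H+w\,\partial_r\mathcal H)(s-u,z-uw)\,du,\label{F2}\\
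\Psi(z,w)&=\min_{|a|\leq\eta^2/4}\ w\tanh\big(\gamma_0(F(z,w)+a)\big).\nonumber
\end{align}
With probability at least $1-2\ep J$ there is no tumble in $[s-J,s]$. In that case $|\xi_s/\gamma_0-F(Z_s,W_s)|\leq\eta^2/4$ by the choice of $J$, and so $W_s\psi_s\geq\Psi(Z_s,W_s)$. Using $4\ep J=\eta$ and Lemma \ref{lem:mix}, we get
\begin{equation}\label{reduce}
\E[w_s\psi_s]\geq\E\,\bar\Psi(Z_s)-2\eta-o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the sign of the response.} We always have $\bar\Psi\geq-1$.

Suppose that $z\geq Q_\eta(s)+2J$. Since $Q_\eta$ is $1$-Lipschitz, $\mu(s-u,z-uw)\geq\eta$ for $0\leq u\leq J$. By \eqref{F1} and \eqref{grad2},
\[
\partial_wF=\int u\,\partial_r\mathcal H(s-u,z-uw)\,\varpi(du)\geq\frac\eta2 .
\]
The time derivative of the signal does not appear in this formula. For $w\geq\eta$ it gives $F(z,w)-F(z,-w)\geq\eta^2$, and therefore $\Psi(z,w)+\Psi(z,-w)\geq0$. As $\nu$ is even and $|\Psi|\leq|w|$, we obtain $\bar\Psi(z)\geq-\eta$.

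Suppose next that $z\geq Q_{1-c_0}(s)+2J$. Then $\mu\geq1-c_0$ along the segment in \eqref{F2}, so that
\[
\operatorname{sign}(w)\,(\partial_t\mathcal H+w\,\partial_r\mathcal H)\geq|w|-2c_0-o(1).
\]
For $|w|\geq3c_0$ this gives $\operatorname{sign}(w)F\geq c_0/2$, and then $\Psi\geq|w|-o(1)$ because $\gamma_0\to\infty$. For $|w|<3c_0$ we have $\Psi\geq|w|-6c_0$. By the definition of $c_0$, $\bar\Psi(z)\geq2c_0-o(1)\geq c_0$.

Consequently $\bar\Psi(Z_s)\geq\Theta_s-\eta$, unless $Z_s$ is within distance $3J\leq1/\ep$ of one of the two deterministic points $Q_\eta(s)$ and $Q_{1-c_0}(s)$. By Lemma \ref{lem:mix} this exception has probability at most $2\eta$, and on it $\bar\Psi(Z_s)\geq\Theta_s-2$. Hence $\E\bar\Psi(Z_s)\geq\E\,\Theta_s-5\eta$. Together with \eqref{reduce} this proves \eqref{goal}.
\end{proof}

\subsection{The virial argument}\label{sec:virial}

\begin{proof}[Proof of Theorems \ref{thm:2d}(ii) and \ref{thm:3d}(ii)]
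We return to the original units. Let $\phi$ be smooth and convex, with $\phi=0$ on $[0,1]$ and $\phi'=1$ on $[2,\infty)$. Set
\[
I(t)=\E\Big[\theta Q(t)\,\phi\Big(\frac{r_t}{\theta Q(t)}\Big)\Big],\qquad A_t=\phi'\Big(\frac{r_t}{\theta Q(t)}\Big)\in[0,1].
\]
Then $I\geq0$ and $I(0)\leq R$. Since $|\phi(z)-z\phi'(z)|\leq2$ and $|\dot Q|\leq1$,
\begin{equation}\label{virial}
I(T)\leq R+2\theta T+\E\int_0^TA_sg_s\,ds-\kappa\int_0^T\E\big[A_s(\Theta_s-8\eta)\big]\,ds .
\end{equation}

We first bound the term containing $g$. On each path, Fubini's theorem gives
\[
\int_0^T\frac{A_t}{\sigma r_t}\int_t^{t+\sigma r_t}g_s\,ds\,dt=\int_0^{T+\sigma R'}\tilde A_s\,g_s\,ds,\qquad\tilde A_s=\int_0^T\one_{\{t\leq s\leq t+\sigma r_t\}}\frac{A_t}{\sigma r_t}\,dt .
\]
For $t$ in the range of the last integral, $r_t=r_s(1+O(\sigma))$. Also $A_t=A_s+O(\sigma)$, because $|\dot A|\leq C/r$. If $\sigma R'\leq s\leq T$, this range is an interval of length $\sigma r_s(1+O(\sigma))$, so $\tilde A_s=A_s+O(\sigma)$. For the remaining $s$ we have $0\leq\tilde A_s\leq2$, and these times have measure $2\sigma R'=o(T)$. Now $A_t=0$ unless $r_t\geq\theta Q(t)$. The Markov property and Lemmas \ref{lem:frozen} and \ref{lem:drift} thus yield
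\[
\E\int_0^TA_sg_s\,ds\leq o(T).
\]

Next, $A_s$ is a nondecreasing function of $r_s$, and it equals one when $r_s\geq Q(s)$. Hence
\[
\E\big[A_s\one_{\{r_s\geq Q_{1-c_0}(s)\}}\big]\geq c_0\E A_s,\qquad\E\big[A_s\one_{\{r_s\leq Q_\eta(s)\}}\big]\leq\eta\,\E A_s,\qquad\E A_s\geq1-a_0 .
\]
By \eqref{constants} it follows that
\[
\kappa\,\E\big[A_s(\Theta_s-8\eta)\big]\geq\kappa(c_0^2-9\eta)\,\E A_s\geq\kappa\eta(1-a_0)=4\theta .
\]
Since $\theta T=R$, inequality \eqref{virial} becomes $I(T)\leq-R+o(R)$. This contradicts $I\geq0$.
\end{proof}

\section{Extension to frequencies of linear growth}

\begin{proof}[Proof of Theorem \ref{thm:rough}(i)]
Suppose that $T^*<\infty$, and define $\Sigma$ as in Section \ref{sec:global}. By \eqref{growth} and \eqref{lineargrowth},
\[
\lambda_s\leq\Lambda(t):=C\Big(1+\int_0^t\Sigma(u)^{1/(d-2)}\,du\Big)\qquad\text{for }s\leq t<T^*.
\]
Take $q=d-3/2>1$, and use the notation of Step 1 in the proof of Lemma \ref{lem:memory}, now with $s_1=(t-1/\Lambda(t))_+$. Inequality \eqref{lastrun} still holds, and by \eqref{disp} the drift of $\Gamma(Z_s)$ is at most $C_1\Lambda(t)\tau^{-q}$. After a translation this gives
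\[
\E|X_t-x|^{-q}\leq C\,\E|X_0+tv_0-x|^{-q}+C\Lambda(t)^q\leq C\Lambda(t)^q\qquad\text{for all }x .
\]
By H\"older's inequality $\Sigma\leq C\Lambda^{d-2}$, so $\Lambda'\leq C\Lambda$. Thus $\Lambda$ and $\Sigma$ are bounded on $[0,T^*)$, which contradicts Lemma \ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}(ii)]
Choose $\alpha'$ with $1/(d-2)<\alpha'<\alpha$, and put $\omega=(1+S)^{\alpha'}$. With $\xi,\ep,\kappa$ as before, consider
\[
\dot y_1=\max(1-\omega^2y_1^2,-\omega),\qquad\dot y_2=\omega\,(\tanh\xi-y_2),\qquad\dot y_3=(1+S)^\alpha,
\]
\[
\lambda[y]=\min\Big(y_3,\ \frac{\ep(1+\kappa y_2)}{y_1}\Big),
\]
where $\lambda=y_3$ if $y_1=0$. The set $[0,1]\times[-1,1]\times[0,\infty)$ is invariant, and we extend $G$ and $\lambda$ by projection. Both are locally Lipschitz, $\lambda\leq|y|$, and $|G|\leq4(1+S)^\alpha$. Take symmetric data of mass $M$ supported in
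\[
|x|\leq R,\qquad y\in[0,1]^2\times[y_*,2y_*],\qquad\text{where }\ y_*^{1-\alpha/\alpha'}=R^2 .
\]
We repeat Section \ref{sec:blowup} with $R\to0$. Lemma \ref{lem:signal} does not involve the internal dynamics, and it applies because $2\alpha'>\alpha_*$. Two points need to be changed.

First, we now call a cell frozen when $y_3<\omega$. At such times $\dot y_3=\omega^{\alpha/\alpha'}\geq y_3^{\alpha/\alpha'}$. Since $y_3$ increases, the total time during which a cell is frozen is at most
\[
\int_{y_*}^\infty y^{-\alpha/\alpha'}\,dy=CR^2=o(T).
\]
This replaces Lemma \ref{lem:frozen}.

Second, we check Step 1 of Lemma \ref{lem:drift} in the rescaled units, with $y_2$ unchanged and $y_3$ divided by $\omega_0$. Initially $y_1\leq\omega_0$, and $\dot y_1\leq-\frac12\min(y_1^2,\omega_0)$ when $y_1\geq2$. So $y_1$ again enters $[1/2,2]$ in a bounded time. From then on the truncation is inactive, because $\omega_0\to\infty$. We obtain \eqref{zeta} as before, together with $y_1=1+o(1)$ and $\dot y_1=o(1)$. The cell is not frozen initially, so $y_3\geq1$ throughout. After adaptation we therefore have $\lambda=\ep(1+\kappa y_2)/y_1$ and
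\[
\dot\lambda=\ep\kappa(\psi-y_2)+o(1)=\ep\kappa\psi-(\lambda-\ep)+o(1).
\]
Since $|y_2|\leq1$, this gives \eqref{lambda}.

Steps 2--4 of Lemma \ref{lem:drift} use the network only through \eqref{zeta}, \eqref{lambda} and the formula for $\xi$. The argument of Section \ref{sec:virial} then shows that $T^*\leq2R/\theta$ for small $R$.
\end{proof}

\end{document}
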